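# Guarded Negation Transitive Closure Logic without Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueira, Figueira and Nakamura proved that satisfiability for guarded negation transitive closure logic (GNTC) is 2ExpTime-complete. We give a short and elementary proof. It rests on one lemma: if structures are glued along a tree, and neighbours satisfy the same small conjunctive queries on their overlap, then the gluing creates no new match of a given positive formula. The decision procedure is a type elimination over structures of exponential size. It needs no automata, no reduction to unary negation, and no prior tree-like model property. The argument also covers clique guards.

## 1 Introduction

First-order logic becomes decidable if every negated formula must be accompanied by an atom containing its free variables. The resulting logic GNFO contains modal logic and conjunctive queries, and its satisfiability problem is 2ExpTime-complete [1]. So is that of its fixpoint extension GNFP [1], which however cannot express transitive closure. Unguarded parameters in fixpoints supply the missing power, but make satisfiability non-elementary [3]. Figueira, Figueira and Nakamura [7] showed that adding only transitive closure, guarded and without parameters, keeps the complexity at 2ExpTime. This is the logic GNTC.

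A transitive closure can relate elements that lie far apart in a tree-like model. When closures are nested, so can each single step of a path. The known proofs track such paths with automata, and much of their work goes into showing that exponentially many states suffice. We show that this bookkeeping can be avoided.

**Contributions.** We reprove the main theorem of [7]: satisfiability for GNTC is 2ExpTime-complete (Theorem 12). Arities and the nesting of negations and closures are unrestricted. The upper bound is proved from scratch. The lower bound is inherited from GNFO, as in [7].

Two ideas shorten the proof.

- The Folding Lemma (Lemma 6) is proved by induction on the formula, removing one leaf of the tree at a time. A formula that has been split is reassembled before the next leaf is removed. We therefore need no family of formulas closed under splitting, and can use *all* queries with linearly many conjuncts.
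- We give each forbidden transitive closure a *shortcut* relation. The queries true of a tuple are then witnessed in a substructure of exponential size, and these substructures can be enumerated by brute force.

With one further observation, the proof handles clique guards (Corollary 13), an extension proposed in the conclusion of [7]. We do not revisit the separate results of [7] on model checking and on the preservation of finite satisfiability.

**Related work.** We know of two earlier proofs. Both start with the reduction of [7] from GNTC to its unary negation fragment UNTC, and both end with the emptiness test for two-way alternating parity tree automata [12]. In between, Figueira and Figueira [6] translate UNTC, through an extension of PDL, into PDL with intersection and converse, which was decided by Göller, Lohrey and Lutz [8]. The proof in [7] instead takes a bounded treewidth model property from [6] and designs a calculus on tree decompositions. It then shows that a particular evaluation strategy stays within a three-layered closure of exponential size.

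Several of our ingredients are borrowed. Cutting a path at one step that crosses a separator (Lemma 5) is the idea behind the TC-splitting rules and the splitting lemma of [7]. Summarizing the excursions of a path is a standard device, used in [8]. Jung, Lutz, Martel and Schneider [10] record subqueries at the bags of a tree decomposition, for unary negation with regular path expressions. Amalgamating structures that agree on the pieces of forbidden patterns is familiar from the construction of universal structures [5, 9]. Reading a Datalog derivation as a tree-like structure is standard in query containment [4], and type elimination goes back to Pratt [11].

**Organization.** Section 2 fixes notation and Section 3 gives a normal form. Section 4 outlines the argument. Section 5 proves the Folding Lemma, and Section 6 presents the decision procedure. Section 7 treats clique guards, and Section 8 concludes.

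## 2 Preliminaries

Structures are relational and non-empty. We use the same letter for a structure and its domain. The union $A\cup B$ of two structures is formed by uniting their domains and their corresponding relations. We write $M[K]$ for the substructure of $M$ induced by $K$. A tuple is a *clique* in $M$ if any two distinct entries occur together in a tuple of some relation of $M$. A *subtree* of a tree is a non-empty connected set of nodes.

### 2.1 GNTC

An *atom* has the form $R(\bar x)$ or $x=y$. With $\alpha,\beta$ ranging over atoms, the formulas of GNTC [7] are

$$\varphi ::= \alpha \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \exists x\,\varphi \mid \alpha\wedge\neg\varphi \mid [\alpha\wedge\beta\wedge\varphi]^*_{\bar u\bar v}\,\bar x\bar y .$$

In $\alpha\wedge\neg\varphi$, all free variables of $\varphi$ occur in $\alpha$. In the last clause, a *TC-formula*, we require the following:

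- $\bar u,\bar v,\bar x,\bar y$ have the same positive length, and $\bar u\bar v$ has no repetitions;
- $\alpha$ contains $\bar u$ and $\beta$ contains $\bar v$;
- the *step* $\sigma=\alpha\wedge\beta\wedge\varphi$ has no free variables outside $\bar u\bar v$.

We abbreviate this formula to $\sigma^*(\bar x,\bar y)$. It holds of $(\bar b,\bar c)$ if there is a *path* $\bar b=\bar c_0,\dots,\bar c_p=\bar c$, with $p\ge0$, such that $\sigma(\bar c_{i-1},\bar c_i)$ holds for $1\le i\le p$.

The size $|\varphi|$ is the number of symbols in $\varphi$. Whenever $\sigma^*(\bar x,\bar y)$ is a subformula, we also count $\sigma^*(\bar u,\bar v)$, which has the same size, as a subformula. SAT-GNTC is the problem of deciding whether a GNTC sentence has a model, finite or infinite.

### 2.2 Positive formulas and Datalog

A *positive formula* is built from atoms by $\wedge$, $\vee$, $\exists$ and transitive closure. Each of its steps $\sigma$ must have its free variables among $\bar u\bar v$, and must satisfy the following in every structure:

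$$\text{if } \sigma(\bar c,\bar d) \text{ holds, then } \bar c \text{ and } \bar d \text{ are cliques.}$$

Negation-free GNTC formulas are positive. They remain so if disjuncts $E(\bar u,\bar v)$ are added to their steps. By induction, a true instance of a positive formula stays true when elements and tuples are added, and its truth depends on only finitely many elements and tuples.

A *Datalog program* is a finite set of rules $Q(\bar x)\leftarrow\beta_1\wedge\dots\wedge\beta_r$. Here $Q$ is an *auxiliary* predicate, which structures do not interpret, and each $\beta_j$ is an ordinary atom or an auxiliary one. All variables range over the domain. We call $Q(\bar a)$ *derivable* in a structure if it follows by finitely many rule applications.

## 3 Reduction to a Normal Form

We separate what a sentence demands from what it forbids.

**Definition 1.** A *system* consists of

- a Datalog program;
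- finitely many *demands* $\alpha\to Q(\bar y)$, where $\alpha$ is an atom containing $\bar y$ and $Q$ is auxiliary;
- a positive sentence $\chi$ in which every step $\sigma$ has the form $E_\sigma(\bar u,\bar v)\vee\sigma'$, for a relation name $E_\sigma$ called its *shortcut*.

An assignment that satisfies the left side of a demand *requests* the corresponding instance $Q(\bar a)$ of the right side. A *model* of the system is a structure in which every request is derivable and $\chi$ is false. It is *tight* if $\sigma^*$ and $E_\sigma$ define the same relation for every step $\sigma$ of $\chi$.

**Proposition 2.** *From a GNTC sentence $\varphi$ one can compute, in polynomial time, a system with the following properties. If the system has a model, then $\varphi$ is satisfiable. If $\varphi$ is satisfiable, then the system has a tight model.*

*Proof.* We may assume that $\varphi$ contains a negation, by adding the conjunct $\exists x\,(x=x\wedge\neg F(x))$ with $F$ fresh.

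**Negations.** For each occurrence of a subformula $\eta=\alpha\wedge\neg\psi$, let $\bar x$ list the free variables of $\alpha$, and take a fresh relation name $N_\eta$. For a subformula $\theta$, obtain $\theta^\circ$ by replacing each maximal such $\eta$ in $\theta$ with $\alpha\wedge N_\eta(\bar x)$. Consider the following sentences, for all $\eta$:

$$\forall x\,(x=x\to\varphi^\circ),\qquad \forall\bar x\,\big(\alpha\to N_\eta(\bar x)\vee\psi^\circ\big), \tag{1}$$

$$\neg\exists\bar x\,\big(\alpha\wedge N_\eta(\bar x)\wedge\psi^\circ\big). \tag{2}$$

The two sentences for $\eta$ say that $N_\eta$ is the complement of $\psi^\circ$ on the tuples satisfying $\alpha$. In a model of (1) and (2), induction therefore shows that each $\theta$ is equivalent to $\theta^\circ$, so $\varphi$ holds. Conversely, a model of $\varphi$ satisfies (1) and (2) once each $N_\eta$ is interpreted as $\neg\psi$.

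**Demands.** The right sides in (1) are negation-free. Give each of their subformulas $\theta$ an auxiliary atom $Q_\theta$, whose arguments are the free variables of $\theta$. Use the rules $Q_\theta\leftarrow\theta$ for atomic $\theta$, together with

$$Q_{\theta\wedge\theta'}\leftarrow Q_\theta\wedge Q_{\theta'},\qquad Q_{\theta\vee\theta'}\leftarrow Q_\theta,\qquad Q_{\theta\vee\theta'}\leftarrow Q_{\theta'},\qquad Q_{\exists x\theta}\leftarrow Q_\theta .$$

For $\theta=\sigma^*(\bar x,\bar y)$, take a further auxiliary predicate $P$, fresh variables $\bar w$, and the rules

$$P(\bar u,\bar u)\leftarrow\text{true},\qquad P(\bar u,\bar w)\leftarrow Q_\sigma\wedge P(\bar v,\bar w),\qquad Q_\theta\leftarrow P(\bar x,\bar y).$$

Then $Q_\theta$ is derivable exactly where $\theta$ holds, so the sentences (1) become demands.

**Shortcuts.** Let $\chi_0$ be the disjunction of the sentences negated in (2). Obtain $\chi$ by adding to each step of $\chi_0$ a disjunct $E(\bar u,\bar v)$, with its own fresh $E$. Since $\chi_0$ implies $\chi$, every model of the system satisfies (1) and (2). Conversely, in a model of (1) and (2), interpret each $E$ as the corresponding closure relation of $\chi_0$. Working from the innermost closure outwards, we see that adding the disjuncts changes none of these relations. Hence $\chi$ is false and the model is tight. ∎

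From now on we fix a system, and structures interpret only its relation names. Let $n$ be its size. Thus $n$ bounds $|\chi|$, the number and arities of all predicates, and the number of variables in any rule or demand.

## 4 Satisfiability of GNTC: Proof Approach

We build a model from small structures, called *tiles*, in which $\chi$ is false. To meet a request, we attach a finite tree of tiles, one for each rule application in a derivation. The danger is that $\chi$ becomes true in the union.

To prevent this, we glue two tiles only along a tuple that satisfies the same small queries in both. Consider a match of $\chi$ in a finite tree of tiles, and a leaf of that tree. The part of the match inside the leaf can be described by a small query, so it can be moved into the neighbouring tile. Repeating this moves the whole match into one tile, which is impossible.

The queries may contain transitive closures. For the move to work, a closure that holds between tuples of the leaf must already hold inside the leaf. This is the same kind of statement as the one being proved, for a smaller formula, so a single induction gives both.

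## 5 Gluing Structures along Trees

**Definition 3.** A *basic formula* is an atom or a formula $\sigma^*(\bar x,\bar y)$, where $\sigma$ is a step of $\chi$ and $\bar x,\bar y$ are arbitrary. A *query* is an existentially quantified conjunction of at most $2n$ basic formulas. The *type* $\mathrm{tp}_M(a_1,\dots,a_j)$ is the set of queries with free variables among $z_1,\dots,z_j$ that hold in $M$ under $z_i\mapsto a_i$.

**Definition 4.** A *gluing* is a tree $T$ with a structure $M_t$ at each node $t$, such that:

- **(G1)** for each element, the nodes whose structures contain it form a subtree;
- **(G2)** for adjacent $s$ and $t$, the common elements of $M_s$ and $M_t$ are the entries of a tuple that has the same type in both.

For a subtree $U$, we write $M_U$ for $\bigcup_{t\in U}M_t$.

### 5.1 Splitting

Let $M=A\cup B$. A *fact* is a basic formula with elements of $M$ in place of its free variables. A tuple or fact is *one-sided* if its elements all lie in $A$ or all lie in $B$. Every clique is one-sided, because no tuple of a relation of $M$ has both an entry outside $A$ and an entry outside $B$.

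A set $\Gamma$ of facts *entails* $\theta(\bar a)$ if the following holds for every structure $D$ and every map $h\colon M\to D$: if all facts of $h(\Gamma)$ are true in $D$, then $D\models\theta(h(\bar a))$.

**Lemma 5 (Splitting).** *Let $\theta$ be a subformula of $\chi$, and suppose $M\models\theta(\bar a)$. Then $\theta(\bar a)$ is entailed by a set of at most $|\theta|$ one-sided facts that are true in $M$. Each of them has the form $R(\bar c)$, or the form $\sigma^*(\bar c,\bar d)$ for a step $\sigma$ occurring in $\theta$.*

*Proof.* By induction on $\theta$. For a relational atom take the atom itself, and for an equality take $\emptyset$. For a conjunction take the union of the two sets. For a disjunction use a true disjunct, and for a quantifier use a witness.

It remains to treat $\sigma^*(\bar b,\bar c)$. If $\bar b=\bar c$, take $\emptyset$. If $\bar b\bar c$ is one-sided, take the fact itself. Otherwise choose a path $\bar b=\bar c_0,\dots,\bar c_p=\bar c$. As $p\ge1$, every $\bar c_i$ is a clique and hence one-sided. By symmetry, assume that $\bar b$ lies in $A$. Then $\bar c$ does not, so it lies in $B$. Let $\bar c_i$ be the first tuple of the path that does not lie in $A$. Take the two one-sided facts

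$$\sigma^*(\bar b,\bar c_{i-1})\quad\text{and}\quad\sigma^*(\bar c_i,\bar c),$$

together with the set given by induction for $\sigma(\bar c_{i-1},\bar c_i)$. These are at most $|\sigma|+2\le|\theta|$ facts, and they entail $\sigma^*(\bar b,\bar c)$. ∎

The path may change sides many times. Only one of its steps is opened, which is why the bound is linear.

### 5.2 Folding

**Lemma 6 (Folding).** *Let $T$ be a finite gluing, $U$ a subtree, $\theta$ a subformula of $\chi$, and $\bar a$ a tuple in $M_U$. If $M_T\models\theta(\bar a)$, then $M_U\models\theta(\bar a)$.*

*Proof.* We use induction on $|\theta|$, for all $T$ and $U$ at once. Since $U$ is obtained from $T$ by deleting leaves one at a time, it suffices to treat $U=T\setminus\{t\}$, where $t$ is a leaf with neighbour $s$. Put $A=M_U$, $B=M_t$ and $M=A\cup B$. By (G1), the common elements of $A$ and $B$ are those of $M_s$ and $M_t$.

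The induction hypothesis applies to both of the subtrees $U$ and $\{t\}$. It gives:

> (†) Let $\psi$ be a subformula of $\chi$ with $|\psi|<|\theta|$, and suppose $M\models\psi(\bar c)$. If $\bar c$ lies in $A$, then $A\models\psi(\bar c)$. If $\bar c$ lies in $B$, then $B\models\psi(\bar c)$.

Call a fact *local* if it is true in $A$ or true in $B$. A fact $R(\bar c)$ that is true in $M$ is local, by the definition of the union. By (†), so is every one-sided true instance of a TC-subformula smaller than $\theta$.

**Claim.** *If a set $\Gamma$ of at most $2n$ local facts entails $\psi(\bar b)$, and $\bar b$ lies in $A$, then $A\models\psi(\bar b)$.*

Let $\Delta$ consist of the facts of $\Gamma$ that are true in $B$. In the conjunction of $\Delta$, replace the elements outside $A$ by existentially quantified variables. This gives a query that holds in $M_t$ of the tuple shared with $M_s$. By (G2) it also holds in $M_s$. Its witnesses there yield a map $h\colon M\to A$ that is the identity on $A$ and makes $h(\Delta)$ true in $M_s$, hence in $A$. The other facts of $\Gamma$ are true in $A$ and are fixed by $h$. So $A\models\psi(h(\bar b))$, and $h(\bar b)=\bar b$. This proves the claim.

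**Case 1: $\theta$ is not a TC-formula.** All TC-subformulas of $\theta$ are smaller than $\theta$. So the facts that Lemma 5 provides for $\theta(\bar a)$ are local, and the claim gives $A\models\theta(\bar a)$.

**Case 2: $\theta$ is a TC-formula with step $\sigma$.** Take a path $\bar c_0,\dots,\bar c_p$ in $M$ with both ends in $A$. We may assume $p\ge1$, so every $\bar c_i$ is one-sided. Let $i<j$ be such that $\bar c_i$ and $\bar c_j$ lie in $A$ and no tuple between them does. By transitivity, it suffices to show $A\models\sigma^*(\bar c_i,\bar c_j)$.

If $j=i+1$, this follows from (†) for $\sigma$. Otherwise $\bar c_{i+1},\dots,\bar c_{j-1}$ lie in $B$. By (†), the steps between them hold in $B$, so the fact

$$\sigma^*(\bar c_{i+1},\bar c_{j-1})$$

is local. Add to it the facts that Lemma 5 provides for $\sigma(\bar c_i,\bar c_{i+1})$ and for $\sigma(\bar c_{j-1},\bar c_j)$. They are local too, because the TC-subformulas of $\sigma$ are smaller than $\theta$. We now have at most $2|\sigma|+1\le 2n$ local facts that entail $\sigma^*(\bar c_i,\bar c_j)$, and the claim applies. ∎

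## 6 Type Elimination for SAT-GNTC

### 6.1 Tiles

A query has at most $2n$ conjuncts, each with at most $n$ arguments. Up to renaming bound variables, the number $q$ of queries with free variables among $z_1,\dots,z_n$ is therefore $2^{\mathrm{poly}(n)}$. Put

$$m=n+(n+1)^n\cdot q\cdot 2n^2=2^{\mathrm{poly}(n)}.$$

**Definition 7.** A *tile* is a pair $(M,K)$, taken up to isomorphism. Here $M$ is a structure with at most $m$ elements in which $\chi$ is false, and the *core* $K\subseteq M$ is a non-empty set of at most $n$ elements. The *requests of the tile* are those made in $M$ by assignments with values in $K$.

The elements outside the core serve only to witness queries.

**Lemma 8.** *Let $W$ be a tight model, and let $K$ be a non-empty set of at most $n$ of its elements. There is a tile $(M,K)$ such that $M$ is an induced substructure of $W$ and $\mathrm{tp}_M(\bar a)=\mathrm{tp}_W(\bar a)$ for all tuples $\bar a$ over $K$ of length at most $n$.*

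*Proof.* For each such $\bar a$ and each query in $\mathrm{tp}_W(\bar a)$, choose at most $2n^2$ witnesses for its quantifiers. Let $M$ be induced by $K$ and all the chosen elements, so that $M$ has at most $m$ elements.

Each of these queries remains true in $M$. Its atoms are preserved, and a conjunct $\sigma^*(\bar c,\bar d)$ is witnessed by the single step $E_\sigma(\bar c,\bar d)$, by tightness. Conversely, positive formulas that hold in $M$ hold in $W$. So the types agree and $\chi$ is false in $M$. ∎

### 6.2 Self-supporting sets

**Definition 9.** For an auxiliary predicate $Q$, the *goal* of $Q(\bar a)$ in $M$ is the pair $(Q,\mathrm{tp}_M(\bar a))$. The goals *solved* by a set $\mathcal T$ of tiles form the least set with the following closure property.

> Take a tile $(M,K)\in\mathcal T$ and an instance of a rule with all variables assigned in $K$. Suppose that the ordinary atoms of the body are true in $M$, and that the goals in $M$ of its auxiliary atoms are solved. Then the goal in $M$ of the head is solved.

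The set $\mathcal T$ *supports* a tile if it solves the goals of all requests of that tile. It is *self-supporting* if it supports each of its members.

**Lemma 10 (Completeness).** *If the system has a tight model $W$, then there is a non-empty self-supporting set.*

*Proof.* Let $\mathcal T$ consist of the tiles that Lemma 8 gives for all choices of $K$. Goals of atoms over the core of such a tile are the same in the tile as in $W$.

If $Q(\bar a)$ is derivable in $W$, then $\mathcal T$ solves its goal. This follows by induction on the derivation: for the last rule application, use a tile whose core contains the at most $n$ elements involved. Every request of a tile in $\mathcal T$ is a request in $W$, and is thus derivable in $W$. Hence $\mathcal T$ is self-supporting. ∎

**Lemma 11 (Soundness).** *If there is a non-empty self-supporting set $\mathcal T$, then the system has a model.*

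*Proof.* We grow a gluing whose nodes $t$ carry copies $(M_t,K_t)$ of tiles in $\mathcal T$. The model will be

$$W=\bigcup_t M_t[K_t].$$

**Meeting one request.** Suppose that $\bar a$ lies in $K_t$ and that the goal of $Q(\bar a)$ in $M_t$ is solved. We attach finitely many nodes below $t$ so that $Q(\bar a)$ becomes derivable in $W$. We do so by induction on the stage at which the goal is solved.

Take the tile $(M,K)$ and the rule instance that solve it. The head is $Q(\bar a')$ with $\mathrm{tp}_M(\bar a')=\mathrm{tp}_{M_t}(\bar a)$. Types record equalities, so we may rename the elements of $M$ so that $\bar a'=\bar a$ and all other elements are fresh. Attach this copy as a new child of $t$. This preserves (G1) and (G2). The ordinary atoms of the body hold in $M[K]$, hence in $W$. The goals of the auxiliary atoms were solved at earlier stages, so by induction we can make these atoms derivable by attaching nodes below the new child. The rule then derives $Q(\bar a)$.

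**The model.** Start with any tile of $\mathcal T$ as the root. In each round, meet all requests of the tiles added in the previous round, beginning with those of the root. This is possible because $\mathcal T$ is self-supporting. Derivations survive later additions. After $\omega$ rounds we have a gluing and a countable structure $W$.

An assignment satisfying an atom in $W$ satisfies it in some $M_t[K_t]$. So every request in $W$ is a request of some tile in the gluing, and has been met.

Finally, suppose $W\models\chi$. Since $\chi$ is positive, it holds in $M_U$ for some finite subtree $U$. Apply Lemma 6 to the gluing $U$ and any one of its nodes $t$. We obtain $M_t\models\chi$, contrary to the definition of a tile. ∎

### 6.3 The decision procedure

**Theorem 12.** *SAT-GNTC is 2ExpTime-complete.*

*Proof.* Given $\varphi$, compute the system of Proposition 2. By that proposition and Lemmas 10 and 11, $\varphi$ is satisfiable if and only if a non-empty self-supporting set exists.

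Start with the set of all tiles, and repeatedly delete a tile that the current set does not support. The set that remains is self-supporting. A larger set of tiles solves more goals, so no member of a self-supporting set is ever deleted. We therefore accept if and only if some tile remains.

There are at most $m\cdot2^{nm^n}\cdot2^m=2^{2^{\mathrm{poly}(n)}}$ candidate pairs $(M,K)$. On each of them, $\chi$ and all queries can be evaluated by brute force in time $m^{\mathrm{poly}(n)}=2^{\mathrm{poly}(n)}$. Each tile has $2^{\mathrm{poly}(n)}$ rule instances and requests. So the solved goals can be computed by saturation in doubly exponential time. There is at most one deletion per tile, and $n$ is polynomial in $|\varphi|$. This proves the upper bound.

For the lower bound, GNFO is the fragment of GNTC without TC-formulas, and its satisfiability problem is 2ExpTime-hard [1]. ∎

## 7 Clique Guards

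A *clique guard*, in the spirit of [1, Section 7], is a conjunction of existentially quantified atoms in which any two distinct free variables occur free in a common conjunct. We now allow clique guards in place of the atoms $\alpha,\beta$ that guard negations and steps, with the conditions of Section 2.1 applying to their free variables.

**Corollary 13.** *Satisfiability for GNTC with clique guards is 2ExpTime-complete.*

*Proof.* Allow clique guards as left sides of demands. They are positive formulas, and they hold only of cliques. So the proof above applies unchanged, except where Lemma 11 shows that every request in $W$ is a request of some tile.

Let $\bar a$ satisfy the left side $\alpha$ of a demand in $W$. The case of $x=x$ is immediate. Every other left side is a subformula of $\chi$, by (2). For each entry of $\bar a$, the nodes whose cores contain it form a subtree, since tiles are only glued along their cores. These subtrees intersect pairwise, because $\bar a$ is a clique in $W$. Finitely many pairwise intersecting subtrees of a tree have a common node, so $\bar a$ lies in some core $K_t$. Now $\alpha(\bar a)$ holds in $M_U$ for a finite subtree $U$ containing $t$, and Lemma 6 gives $M_t\models\alpha(\bar a)$. The request is therefore a request of the tile at $t$. ∎

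## 8 Conclusion

The 2ExpTime bound for GNTC follows from a normal form, a folding argument on trees of structures, and type elimination. The size analysis of nested closures reduces to the linear bound of Lemma 5.

The models we build are in general infinite, and the method does not decide finite satisfiability. That problem is left open in [7]. Bednarczyk and Swoboda [2] have recently solved it for a fragment of PDL with loops.
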